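\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
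\newcommand{\Ab}{\mathbb A}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\nn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[The rank of the genus 1 Kudla--Millson lift]{The rank of the genus 1 Kudla--Millson lift and a criterion for its injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We resolve the kernel of the genus~$1$ Kudla--Millson lift of an even indefinite lattice by finitely many explicit spaces of cusp forms. This gives a closed formula for the rank of the lift and a necessary and sufficient condition for its injectivity. No splitting of the lattice is assumed, and every signature $(p,q)$ with $p\ge2$ is allowed except $(2,1)$ and, for some lattices, $(3,1)$. The results hold in cohomology and include the Funke--Millson twists. In particular, one hyperbolic plane suffices for injectivity in rank at least~$4$. In weight larger than~$14$ it is also necessary, apart from one explicit family.
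\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The modularity theorem of Hirzebruch and Zagier~\cite{HZ} for curves on Hilbert modular surfaces was extended by Kudla and Millson~\cite{KM86,KM90} to all orthogonal groups $\Or(p,q)$. Their tool is a theta function with values in closed differential forms, whose class is the generating series of special cycles. Petersson products with this theta function define the \emph{Kudla--Millson lift}. Its rank measures how much cohomology the special cycles generate, and in the Hermitian case its injectivity leads to converse theorems for Borcherds products~\cite{Br02,Br14}.

Several sufficient conditions for injectivity are known. Let $L$ be the underlying lattice and $U$ the hyperbolic plane. Bruinier~\cite{Br14} treated lattices of signature $(p,2)$ that split off $U\oplus U(N)$. In general signature, Bruinier and Funke~\cite{BF} considered unimodular lattices and Stein~\cite{St} maximal ones. Metzler and Zuffetti~\cite{MZ} unified these results: the lift is injective if $L$ splits off $U\oplus U(N)$, or if $q=1$ and $L=M\oplus U$ with $M$ splitting off $U$ at every prime. Metzler~\cite{Me} then showed that a single copy of $U$ is enough in signature $(p,2)$ when $p>3$, and when $p=3$ and the Witt rank is~$1$. Li, Zhang and Zuffetti~\cite{LZZ} obtained results over totally real fields, again under splitting hypotheses. On the other hand, the kernel can be non-zero if $L$ does not split off~$U$; see~\cite[Section~6.1]{Br14}.

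In this paper we compute the rank of the lift without any splitting hypothesis. We also prove that nothing is lost in passing from differential forms to cohomology classes.

Let $L$ be an even indefinite lattice of signature $(p,q)$ and rank $m=p+q$, with quadratic form $Q(x)=(x,x)/2$. Put $V=L\otimes\QQ$ and $D=L'/L$. Let $X=\Gamma\backslash\cD$, where $\cD$ is the symmetric space of $V_\RR$, and $\Gamma$ is a torsion-free subgroup of finite index in $\SO(L)\cap\SO_0(V_\RR)$ acting trivially on~$D$. Fix $\ell\ge0$ and put $\kappa=m/2+\ell$. We write $S^\kappa(\rho)$ for the cusp forms of weight $\kappa$ for a representation $\rho$ of $\Mp_2(\ZZ)$, and $S^\kappa_L$ if $\rho$ is the Weil representation~$\rho_L$. The lift twisted as in~\cite{FM06}, and its class, are linear maps
\[
\Lambda_\ell\colon S^\kappa_L\to\mathcal Z^q(X,\Sym^\ell V_\CC),\qquad [\Lambda_\ell]\colon S^\kappa_L\to H^q(X,\Sym^\ell V_\CC).
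\]
The Kudla--Millson lift itself is $\Lambda_0$. Our only hypothesis is
\begin{equation}\label{H}\tag{H}
p\ge2,\quad m\ge4,\quad\text{and if $(p,q)=(3,1)$, then $D$ is generated by two elements.}
\end{equation}

Let $d$ be square-free. We call a pair $(\gamma,n)$, with $\gamma\in D$ and $n\in(Q(\gamma)+\ZZ)/d\ZZ$, \emph{missing modulo~$d$} if for every prime $\pp\mid d$ there is no $\lambda\in\gamma+L$ with $\lambda\notin\pp L'$ and $Q(\lambda)\equiv n\bmod\pp$. We will construct a representation $\rho_{L,d}$ of $\Mp_2(\ZZ)$ with finite image and with a basis indexed by these pairs. For $d=1$ it is $\rho_L$. Let $d_L$ be the product of the primes $\pp$ such that $L\otimes\ZZ_\pp$ does not split off~$U$.

\begin{thm}\label{thm:main}
Assume~\eqref{H}. There is an exact sequence
\[
0\to S^\kappa(\rho_{L,d_L})\to\dots\to\bigoplus_{\pp\mid d_L}S^\kappa(\rho_{L,\pp})\to S^\kappa_L\xrightarrow{[\Lambda_\ell]}H^q(X,\Sym^\ell V_\CC),
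\]
whose $j$-th term to the left of $S^\kappa_L$ is the sum of the $S^\kappa(\rho_{L,d})$ over the divisors $d$ of $d_L$ with $j$ prime factors. The maps $\Lambda_\ell$ and $[\Lambda_\ell]$ both have rank
\begin{equation}\label{eq:rank}
\sum_{d\mid d_L}\mu(d)\dim S^\kappa(\rho_{L,d}).
\end{equation}
They are injective if and only if $S^\kappa(\rho_{L,\pp})=0$ for every prime $\pp\mid d_L$.
\end{thm}

The representations $\rho_{L,d}$ are explicit, so~\eqref{eq:rank} can be evaluated by Riemann--Roch. For instance, if $\pp\mid d_L$ is odd, then
\begin{equation}\label{eq:explicit}
\rho_{L,\pp}\cong\varrho\otimes\rho_{\pp D}.
\end{equation}
Here $\pp D$ carries the quadratic form $\pp\delta\mapsto\pp Q(\delta)$, and $\varrho$ is an irreducible representation of $\SL_2(\FF_\pp)$ of dimension $\pp$, $(\pp+1)/2$ or~$1$. In large weight the criterion becomes elementary.

\begin{thm}\label{thm:inj}
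Assume~\eqref{H}, and consider the following conditions.
\begin{enumerate}[label=(\alph*)]
\item The lattice $L$ splits off a hyperbolic plane.
\item The integer $q+\ell$ is odd, and $2\pp D=0$ for every prime $\pp\mid d_L$.
\end{enumerate}
Each of them implies that $\Lambda_\ell$ and $[\Lambda_\ell]$ are injective. Conversely, if $\kappa>14$ and $\Lambda_\ell$ is injective, then (a) or (b) holds. This converse is false for $\kappa=14$.
\end{thm}

Note that (a) implies the last clause of~\eqref{H}. That clause cannot be dropped from Theorem~\ref{thm:main}: in signature $(3,1)$, forms with complex multiplication may enlarge the kernel, as we show in Example~\ref{ex:CM}. We do not compute their contribution. Nor do we compute the kernel in signature $(2,1)$, where it depends on central $L$-values. The comparison with cohomology has no exceptions.

\begin{thm}\label{thm:coh}
Let $L$ be any even indefinite lattice and let $f\in S^\kappa_L$. If $\Lambda_\ell(f)$ is exact on $X$, then $\Lambda_\ell(f)=0$.
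\end{thm}

\subsection{Outline of the proof}
Let $(\gamma,n)$ be missing modulo $\pp$. All vectors of norm $n$ in $\gamma+L$ are then divisible by $\pp$ in $L'$, so one expects the coefficients of the theta series of $L$ to satisfy
\[
c(\gamma,n)=\pp^\ell\sum_{\pp\delta=\gamma}c(\delta,n/\pp^2).
\]
Relations among special divisors already enter Bruinier's space $S^+$ in~\cite{Br14}, and related conditions for definite lattices occur in~\cite{BFS,BN}. We show that the differences of the two sides form a cusp form for $\rho_{L,\pp}$, that every such cusp form arises, and that there are no other relations.

The local input is a two-term resolution of the representation of $\Mp_2(\QQ_\pp)$ generated by the cosets of $L\otimes\ZZ_\pp$. It is in the spirit of the resolutions of Schneider and Stuhler~\cite{SS}. It stays exact after $L^2$-completion, and Deligne's theorem therefore allows us to apply it to cusp forms. This gives the positivity of the local integrals in the Rallis inner product formula. That formula, or the doubling method behind it, was used for related purposes in~\cite{BF,St,Mu}. For isotropic $V$ we connect these integrals with the lift through its Fourier expansion, which was computed in~\cite{MZ} and, in the mixed model, in~\cite{LZZ}. Theorem~\ref{thm:coh} is proved by induction along the Witt tower, using Rallis' tower property~\cite{Ra84} and a version of the boundary formula of Funke and Millson~\cite{FM13}.

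\subsection{An application to special cycles}
The lower bound for $\dim H^q(X,\CC)$ in~\cite{MZ} requires $q$ to be at most Zucker's constant. This restriction is no longer needed.

\begin{cor}
Assume~\eqref{H}, and let $r$ be the integer~\eqref{eq:rank} for $\ell=0$. The classes of the special cycles $Z(\gamma,n)$, with $\gamma\in D$ and $n>0$, span a subspace of $H^q(X,\CC)$ of dimension $r$ if $q$ is odd, and of dimension $r$ or $r+1$ if $q$ is even.
\end{cor}

Indeed, by~\cite{KM90} these classes are the coefficients of positive index of a holomorphic modular form with values in $H^q(X,\CC)$. Its cuspidal projection is a tensor of rank $r$. Its constant term is supported on $\gamma=0$ and vanishes for odd~$q$.

\section{The Kudla--Millson lift at all levels}

In this section we rewrite the lift adelically and compute its Fourier expansion. With a later induction in mind, we allow $q=0$.

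\subsection{Cusp forms and the Weil representation}
Let $\psi$ be the character of $\Ab/\QQ$ with $\psi_\infty(x)=e(x)=e^{2\pi ix}$. We denote by $G_\Ab$, $G_f$ and $G_\pp$ the metaplectic double covers of $\SL_2$ over $\Ab$, $\Ab_f$ and $\QQ_\pp$, and by $K\subset G_f$ and $K_\pp\subset G_\pp$ the inverse images of the integral points. Let $N$ be the group of the elements $\nn(b)=\sm1b01$, and let $\mm(a)$ be a lift of $\sm a00{a^{-1}}$. The Weil representation $\omega$ on Schwartz functions on $V$ satisfies
\[
\omega(\nn(b))\varphi(x)=\psi(bQ(x))\varphi(x),\qquad\omega(\mm(a))\varphi(x)=\epsilon(a)|a|^{m/2}\varphi(ax),
\]
where $|\epsilon(a)|=1$. For even $m$, the factor $\epsilon$ is the discriminant character~$\chi_V$. The orthogonal group acts by $\omega(h)\varphi=\varphi\circ h^{-1}$.

Let $\cC$ be the space of all cusp forms $F=\sum_{n>0}c(F,n)e(n\tau)$ of weight $\kappa$ for congruence subgroups, regarded as functions on $\SL_2(\QQ)\backslash G_\Ab$. The group $G_f$ acts unitarily on it. Rational elements act by $gF=F|_\kappa g^{-1}$, and $c(\nn(b)F,n)=\psi(bn)c(F,n)$. We fix an orthogonal decomposition $\cC=\bigoplus\pi$ into irreducible representations $\pi=\bigotimes\pi_\pp$. \emph{If $\kappa\ge2$, all $\pi_\pp$ are tempered.} This is Deligne's theorem~\cite{De}, combined with the Shimura--Waldspurger correspondence~\cite{Wa} if $\kappa\notin\ZZ$.

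Put $\cS=\cS(V(\Ab_f))$, and let $\cS_L\subset\cS$ be spanned by the characteristic functions $\one_\gamma$ of the cosets $\gamma+L\otimes\widehat\ZZ$, for $\gamma\in D$. Sending $\one_\gamma$ to the component $f_\gamma$ identifies $S^\kappa_L$ with $\Hom_K(\cS_L,\cC)$. We also attach to $f$ the $K$-invariant tensor
\[
\xi_f=\sum_\gamma f_\gamma\otimes\overline{\one_\gamma}\in\cC\otimes\overline\cS.
\]

\subsection{The defining integrals}
Choose an orthogonal basis $(e_j)$ of $V_\RR$ with $(e_j,e_j)=1$ for $j\le p$ and $(e_j,e_j)=-1$ for $j>p$. Let $x_j$ be the coordinates, and let $z_0\in\cD$ be the span of the last $q$ basis vectors. For a real homogeneous polynomial $P(x_1,\dots,x_p)$ put
\[
\varphi_P=\exp(-\Delta/8\pi)(P)\cdot e^{-\pi(x_1^2+\dots+x_m^2)},\qquad\Delta=\textstyle\sum_j\partial^2/\partial x_j^2.
\]
If $P$ has degree $q+\ell$, then $\varphi_P$ has weight $\kappa$. For such $P$ we define functions $\cI_P(\xi)$ on $\Or(V)(\QQ)\backslash\Or(V)(\Ab)$, linear in $\xi\in\cC\otimes\overline\cS$, by
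\[
\cI_P(F\otimes\overline\varphi)(h)=\int_{\SL_2(\QQ)\backslash G_\Ab}F(g)\,\overline{\sum_{\lambda\in V}\omega(g)(\varphi_P\otimes\varphi)(h^{-1}\lambda)}\,dg.
\]
We view $\Sym^\ell V_\CC$ as a space of polynomials on $V_\RR$, and the tangent space at $z_0$ as $\Hom(z_0,z_0^\perp)$. Let $\Lambda_\ell(\xi)$ be the $q$-form on $\cD$ given by
\begin{equation}\label{eq:lift}
\Lambda_\ell(\xi)_{hz_0}(hX_1,\dots,hX_q)(hv)=\cI_P(\xi)(h),\qquad P(x)=\det\big((x,X_ie_{p+j})\big)_{i,j}\cdot(x,v_+)^\ell.
\end{equation}
Here $h\in\SO_0(V_\RR)$, and $v_+$ is the projection of $v\in V_\RR$ to $z_0^\perp$. This form is closed by~\cite{FM06}, and up to sign it is independent of the basis. Up to a non-zero constant, $\Lambda_\ell(\xi_f)$ is the lift $\Lambda_\ell(f)$; see~\cite[Section~6]{MZ}.

\begin{lemma}\label{lem:basic}
Let $\xi\in\cC\otimes\overline\cS$.
\begin{enumerate}[label=(\roman*)]
\item We have $\Lambda_\ell(\xi)=0$ if and only if all $\cI_P(\xi)$ vanish on $\Or(V_\RR)$.
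\item If $x_1^2+\dots+x_p^2$ divides $P$, then $\cI_P(\xi)=0$.
\item The form $\Lambda_\ell(\xi)$ is harmonic, and its values are harmonic polynomials on $V_\RR$.
\end{enumerate}
\end{lemma}
\begin{proof}
The polynomials in~\eqref{eq:lift} include all $(x,a)^{q+\ell}$ with $a\in z_0^\perp$, and the span of the $\varphi_P$ is stable under $\Or(p)\times\Or(q)$. This gives (i).

In the Fock model $\varphi_P$ corresponds to a multiple of $P$, and on polynomials in the first $p$ variables the raising operator of $\mathfrak{sl}_2$ is multiplication by a multiple of $x_1^2+\dots+x_p^2$. Since the lowering operator kills $\cC$, we obtain (ii).

The Laplacian of the quadratic space $V$, applied in the variable $v$, sends $(x,v_+)^\ell$ to a multiple of $x_1^2+\dots+x_p^2$. By (ii) the values of $\Lambda_\ell(\xi)$ are harmonic polynomials. The Casimir elements act in $\omega$ by $\Omega_{\Or(V)}=\Omega_{\SL_2}-\frac m2(\frac m2-2)$, where $\Omega_{\SL_2}$ acts on $\cC$ by $\kappa(\kappa-2)$. Hence $\cI_P(\xi)$ has Casimir eigenvalue $\ell(\ell+m-2)$, as do the harmonic polynomials of degree $\ell$. Kuga's lemma now gives (iii).
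\end{proof}

\subsection{The Fourier expansion}\label{sec:Fourier}
Suppose that $V=\QQ u\oplus V_1\oplus\QQ u'$, with $u,u'$ isotropic, orthogonal to $V_1$, and $(u,u')=1$. We choose the basis so that $u=(e_p+e_m)/\sqrt2$ and $u'=(e_p-e_m)/\sqrt2$. Let $\cU\cong V_1$ be the group of Eichler transformations fixing $u$. For $y$ in $V_1$ we put, locally or adelically,
\[
\varphi_1(y)=\int\varphi(y+su)\,ds,\qquad J_y\varphi(g)=\int\omega(g)\varphi(y+su)\psi(s)\,ds.
\]
Then
\begin{equation}\label{eq:J}
J_y\varphi(\nn(b)\mm(a))=\psi(bQ(y))\,\epsilon(a)|a|^{m/2-1}\int\varphi(ay+su)\psi(s/a)\,ds.
\end{equation}
We write $\xi\mapsto\xi_1$ for the map induced by $\varphi\mapsto\varphi_1$, and $P_1=P|_{x_p=0}$. For $y\in V_1(\Ab_f)$ with $Q(y)\in\QQ_{>0}$, set
\[
A_y(F\otimes\overline\varphi)=\int_{N(\Ab_f)\backslash G_f}c(gF,Q(y))\,\overline{J_y\varphi(g)}\,dg.
\]

\begin{lemma}\label{lem:Fourier}
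For $h\in\Or(V_\RR)$, the Fourier expansion along $\cU$ has the form
\[
\cI_P(\xi)(h)=\cI_P(\xi)_\cU(h)+\sum_{y\in V_1,\ Q(y)>0}W_{P,y}(h)A_y(\xi),
\]
with $W_{P,y}$ independent of $\xi$. If $P=x_p^{q+\ell}$, then $W_{P,y}(1)\ne0$. The constant term $\cI_P(\xi)_\cU$ restricts to $\cI_{P_1}(\xi_1)$ on $\Or(V_{1,\RR})$. If these restrictions vanish for all $P$, then all the constant terms vanish on $\Or(V_\RR)$.
\end{lemma}
\begin{proof}
Fourier transform in the coordinate of $u$ identifies $\omega$ with the \emph{mixed model}, the tensor product of the Weil representation of $V_1$ with the linear action on functions of two variables. Apply Poisson summation and separate the two orbits of $\SL_2(\QQ)$ on $\QQ^2$. The theta function of an adelic Schwartz function $\phi$ becomes
\[
\sum_{y\in V_1}\omega(g)\phi_1(y)+\sum_{\delta\in N(\QQ)\backslash\SL_2(\QQ)}\ \sum_{y\in V_1}J_y\phi(\delta g).
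\]
The first sum is $\cU(\Ab)$-invariant, and $J_y$ transforms under $\cU(\Ab)$ by the character indexed by~$y$. The series of absolute values has moderate growth, so we may unfold it against a cusp form. This gives the expansion, with $W_{P,y}(1)$ a positive multiple of
\[
\int_0^\infty a^{\kappa-3}e^{-2\pi Q(y)a^2}\,\overline{J_y\varphi_P(\mm(a))}\,da.
\]
If $P=x_p^jP'$ with $P'$ independent of $x_p$, then $\varphi_P(y+su)$ is a non-zero multiple of $\varphi_{P'}(y)\frac{d^j}{ds^j}e^{-\pi s^2}$. Thus $(\varphi_P)_1=\varphi_{P_1}$. For $P'=1$, it also follows from~\eqref{eq:J} that the integrand above is a non-zero constant times a positive function. The last assertion follows from the Iwasawa decomposition, as rescaling $u$ and $u'$ changes $\phi_1$ only by a scalar.
\end{proof}

\section{The cohomology class of the lift}

In this section we prove Theorem~\ref{thm:coh}, in the following form.

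\begin{thm}\label{thm:coh2}
Let $p\ge1$ and $q\ge0$, and let $\Gamma\subset\SO_0(V_\RR)$ be an arithmetic group fixing $\xi\in\cC\otimes\overline\cS$. If $\Lambda_\ell(\xi)=d\eta$ for a smooth $\Gamma$-invariant form $\eta$, then $\Lambda_\ell(\xi)=0$.
\end{thm}
\begin{proof}
We may take $\Gamma$ torsion-free. We use induction on $q$, the case $q=0$ being trivial. If $V$ is anisotropic, then $\Gamma\backslash\cD$ is compact, and Lemma~\ref{lem:basic} and Hodge theory give the claim. If $V$ is isotropic and $p=1$, then $P_1=0$ and $V_1$ has no positive vectors, so $\Lambda_\ell(\xi)=0$ by Lemma~\ref{lem:Fourier}.

Let now $p\ge2$, and let $u\in V$ be any non-zero isotropic vector. We use the notation of Section~\ref{sec:Fourier}, and embed the symmetric space $\cD_1$ of $V_1$ in $\cD$ by $z\mapsto z\oplus\RR e_m$. The Lie algebra of $\cU(\RR)$ consists of the maps
\[
X_v\colon w\mapsto(w,v)u-(w,u)v,\qquad v\in V_{1,\RR},
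\]
which we also regard as vector fields on $\cD$. For a $\cU(\RR)$-invariant form $\zeta$ on $\cD$ with values in $\Sym^\ell V_\CC$, put
\[
r(\zeta)(v)=(\iota_{X_v}\zeta)(v)\big|_{\cD_1}.
\]
This is a form on $\cD_1$ with values in $\Sym^{\ell+1}V_{1,\CC}$, and $r$ commutes with $\SO_0(V_{1,\RR})$. By invariance, the Lie derivative of $\zeta$ along $X_v$ is given by the action of $X_v$ on the coefficients. Since $X_vv=2Q(v)u$, its value at $v$ is a polynomial divisible by $Q(v)$. Cartan's formula therefore gives
\begin{equation}\label{eq:Cartan}
r(d\zeta)\equiv-d\,r(\zeta)\pmod Q.
\end{equation}

Denote by a subscript $\cU$ the average over $(\Gamma\cap\cU(\RR))\backslash\cU(\RR)$. We evaluate~\eqref{eq:lift} with $X_1,\dots,X_{q-1}$ tangent to $\cD_1$ and $X_q$ the tangent vector of $X_v$. The first $q-1$ of these kill $e_m$, and the last one sends $e_m$ to $v_+/\sqrt2$. Expanding the determinant, we see that $P_1$ is a fixed non-zero multiple of the polynomial~\eqref{eq:lift} for $V_1$ and $\ell+1$. Hence, by Lemma~\ref{lem:Fourier},
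\[
r\big(\Lambda_\ell(\xi)_\cU\big)=c\,\Lambda_{\ell+1}(\xi_1),\qquad c\neq0.
\]
Apply~\eqref{eq:Cartan} to $\zeta=\eta_\cU$, and project to harmonic polynomials along the multiples of $Q$. By Lemma~\ref{lem:basic}(iii) the form $\Lambda_{\ell+1}(\xi_1)$ has a primitive invariant under $\Gamma\cap\SO_0(V_{1,\RR})$. It vanishes by induction. By Lemmas~\ref{lem:basic}(i) and~\ref{lem:Fourier}, all $\cI_P(\xi)_\cU$ vanish on $\Or(V_\RR)$.

Let $W\subset V$ be any isotropic subspace containing $u$. By~\cite[Theorem~I.1.1 and its proof]{Ra84}, the constant term of the theta lift of a cusp form along the unipotent radical of the stabilizer of $W$ is the theta lift to $W^\perp/W$, formed with the Schwartz function integrated over $W$. Applying this to $V$ and to $V_1$ shows that this constant term is an average of translates of $\cI_P(\xi)_\cU$, so it vanishes too. As $u$ was arbitrary, $\Lambda_\ell(\xi)$ is a harmonic cusp form. Such forms inject into cohomology by a theorem of Borel~\cite[Corollary~5.5]{Bl}.
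\end{proof}

\section{The representations attached to missing pairs}

In this section we construct the complex of Theorem~\ref{thm:main}. We assume $m\ge3$. Until Section~\ref{sec:complex} we work at a fixed prime $\pp$, possibly $\pp=2$, and write $L$, $V$, $D$, $G$, $K$ for the local objects. We give $L$ and $K$ volume~$1$.

\subsection{Missing pairs}
Let
\[
\Sigma=\{(\gamma,n):\gamma\in D,\ n\in Q(\gamma)+\ZZ_\pp\},
\]
with the Haar measure of mass $1$ over each $\gamma$. Define $\sigma\colon L'\to\Sigma$ by $\sigma(x)=(x+L,Q(x))$, and put $L'_{\rm pr}=L'\smallsetminus\pp L'$ and $\Sigma^0=\Sigma\smallsetminus\sigma(L'_{\rm pr})$.

\begin{lemma}\label{lem:missing}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The set $\Sigma^0$ is stable under translation of $n$ by $\pp\ZZ_\pp$. The image under $\sigma$ of the measure on $L'_{\rm pr}$ has a locally constant density, which is positive outside~$\Sigma^0$.
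\item If $L$ splits off $U$, then $\Sigma^0=\emptyset$. Otherwise $\sigma(\pp L')\subset\Sigma^0$.
\item Let $(\gamma,n)\in\Sigma^0$ with $\gamma=x+L\notin\pp D$. Then $\pp=2$, the form $Q$ takes an odd value on $L\cap2L'$, and $(x,y)\equiv Q(y)\bmod2$ for all $y\in L\cap2L'$.
\item If $2\pp D=0$, then $2\gamma=0$ for all $(\gamma,n)\in\Sigma^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $x\in L'_{\rm pr}$ choose $y\in L$ with $(x,y)=1$. For every $x'\in x+\pp L$, the map $s\mapsto(Q(x'+\pp sy)-Q(x))/\pp$ is an isometry of $\ZZ_\pp$ onto itself. So $Q$ carries the measure on $x+\pp L$ to a Haar measure on $Q(x)+\pp\ZZ_\pp$.

(ii) If $L=M\oplus U$, with $u,u'$ the standard basis of $U$, the primitive vectors $x+u+su'$ with $x\in M'$ and $s\in\ZZ_\pp$ give all of $\Sigma$. Conversely, suppose that $\sigma(\pp x)=\sigma(\pp x+y)$ with $x\in L'$ and $\pp x+y\in L'_{\rm pr}$. Then $y\in L\cap L'_{\rm pr}$ and $Q(y)=-\pp(x,y)\in\pp\ZZ_\pp$. By the proof of (i) we may change $y$ modulo $\pp L$ so that $Q(y)=0$. Together with any $z\in L$ such that $(y,z)=1$, it spans a copy of~$U$.

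(iii) All of $x+L$ is primitive. By (i), the additive map $y\mapsto(x,y)+Q(y)$ from $L\cap\pp L'$ to $\FF_\pp$ is not surjective, so it is zero. Since $x\notin\pp L'+L$, the map $y\mapsto(x,y)$ is not zero modulo $\pp$. Hence neither is $Q$, which forces $\pp=2$.

(iv) Only the situation of (iii) needs an argument. There $4L'\subset L$, and for $z\in L'$ we get $4(x,z)\equiv Q(4z)=2(4z,z)\equiv0\bmod2$. Thus $2x\in L$.
\end{proof}

\subsection{A resolution by compactly induced representations}
Let $K'\subset G$ be the inverse image of the group of matrices $\sm a{b/\pp}{\pp c}d$ with $\sm abcd\in\SL_2(\ZZ_\pp)$.

\begin{defi}
Let $\cM_0=\CC[G]\otimes_K\cS_L$, and let $\beta\colon\cM_0\to\cS(V)$ send $g\otimes\varphi$ to $\omega(g)\varphi$. We define $R$ as the kernel of $\beta$ on the finite-dimensional subspace $\CC[K']\otimes_{K\cap K'}\cS_L$ of $\cM_0$. We put $\cM_1=\CC[G]\otimes_{K'}R$, and denote by $\alpha\colon\cM_1\to\cM_0$ the $G$-map extending the inclusion of $R$.
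\end{defi}

We give $\cM_0$ and $\cM_1$ the invariant inner products that extend those of $\cS_L$ and $R$ and make distinct cosets orthogonal.

\begin{prop}\label{prop:res}
The space $R$ has a basis indexed by the pairs $(\gamma,n)\in\Sigma^0/\pp\ZZ_\pp$, on which $\nn(b)\in K'$ acts by $\psi(bn)$. The maps $\alpha$ and $\beta$ extend to bounded operators between the Hilbert space completions, and there is $\varepsilon>0$ with
\begin{equation}\label{eq:gap}
\alpha^*\alpha\ge\varepsilon,\qquad\alpha\alpha^*+\beta^*\beta\ge\varepsilon.
\end{equation}
\end{prop}
\begin{proof}
Let $t=\mm(\pp^{-1})$, so that $\omega(t)\varphi(x)=c\,\varphi(x/\pp)$ with $|c|=\pp^{m/2}$. We identify $\nn(b)\otimes\one_\gamma$ with the function on $\Sigma$ that is $\psi(bn)$ over $\gamma$ and zero elsewhere. Since $G=\bigsqcup_jt^jNK$, this gives an orthogonal decomposition
\[
\cM_0=\bigoplus_{j\in\ZZ}t^jC^\infty(\Sigma),
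\]
with the $L^2$-norm on each summand. For $\phi\in C^\infty(\Sigma)$, the function $\beta\phi$ is $\phi\circ\sigma$ on $L'$ and zero outside $L'$. Let $[\pp](\gamma,n)=(\pp\gamma,\pp^2n)$, and define an operator $\Phi$ on $\cM_0$ by
\[
\Phi(t^j\phi)=c^{-1}t^{j+1}(\phi\circ[\pp]).
\]
It commutes with $t$ and $N$, and $\beta\Phi\phi$ is the restriction of $\beta\phi$ to $\pp L'$. Moreover $\|\phi\circ[\pp]^k\|^2\le|D|\pp^{2k}\|\phi\|^2$, so that
\[
\|\Phi^k\|\le|D|^{1/2}\pp^{k(1-m/2)}.
\]
As $m\ge3$, the operator $1-\Phi$ is bounded and has a bounded inverse on the completion.

The function $\beta(1-\Phi)(t^j\phi)$ is supported on $\pp^jL'_{\rm pr}$, and these sets are disjoint. Hence Lemma~\ref{lem:missing}(i) gives
\[
\Big\|\beta(1-\Phi)\sum_jt^j\phi_j\Big\|^2=\sum_j\int_{L'_{\rm pr}}|\phi_j\circ\sigma|^2\asymp\sum_j\int_{\Sigma\smallsetminus\Sigma^0}|\phi_j|^2.
\]
Therefore $\beta$ is bounded, it has closed range, and its kernel is the closure of the space $(1-\Phi)\bigoplus_jt^jC^\infty(\Sigma^0)$.

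Next, $K'K=\nn(\pp^{-1}\ZZ_\pp)K\sqcup tK$, so that
\[
\CC[K']\otimes_{K\cap K'}\cS_L=C(\Sigma/\pp\ZZ_\pp)\oplus t\,C(\Sigma/\ZZ_\pp).
\]
The operator $\Phi$ maps the first summand to the second, and $\beta$ maps the second injectively to functions supported on $\pp L'$. It follows that
\begin{equation}\label{eq:R}
R=(1-\Phi)\,C(\Sigma^0/\pp\ZZ_\pp),
\end{equation}
which proves the first assertion. We also have $G=\bigsqcup_jt^jNK'$. Thus
\[
t^j\nn(b)\otimes(1-\Phi)\phi\longmapsto t^j(\psi(bn)\phi),\qquad\phi\in C(\Sigma^0/\pp\ZZ_\pp),
\]
is an isomorphism of $\cM_1$ onto $\bigoplus_jt^jC^\infty(\Sigma^0)$. It keeps distinct cosets orthogonal, so it is bounded with bounded inverse. It turns $\alpha$ into $1-\Phi$. After completion, $\alpha$ is therefore bounded below and has image $\ker\beta$. Since $\beta$ is bounded below on $(\ker\beta)^\perp$, we obtain~\eqref{eq:gap}.
\end{proof}

For $g=k_1\mm(\pp^j)k_2$, with $k_1,k_2\in K$ and $j\ge0$, we have
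\begin{equation}\label{eq:decay}
|(\omega(g)\varphi,\varphi')|\le\pp^{-jm/2}\,\|\omega(k_2)\varphi\|_\infty\,\|\omega(k_1^{-1})\varphi'\|_1.
\end{equation}
The double coset of $g$ has volume $O(\pp^{2j})$. On it, Harish-Chandra's function $\Xi$, which dominates tempered matrix coefficients, is $O((j+1)\pp^{-j})$. For tempered $\pi$ we may therefore define a Hermitian form on $\Hom_K(\cS_L,\pi)$ by the absolutely convergent integral
\[
B_\pp(f,f')=\int_G\sum_{\gamma,\delta\in D}\big(gf(\one_\gamma),f'(\one_\delta)\big)\,\overline{(\omega(g)\one_\gamma,\one_\delta)}\,dg.
\]
By Frobenius reciprocity, composition with $\alpha$ gives a map
\[
\partial_\pp\colon\Hom_K(\cS_L,\pi)=\Hom_G(\cM_0,\pi)\longrightarrow\Hom_G(\cM_1,\pi)=\Hom_{K'}(R,\pi).
\]
For the Hilbert--Schmidt inner products, its adjoint is composition with $\alpha^*$.

\begin{cor}\label{cor:local}
If $\pi$ is irreducible and tempered, then $\partial_\pp$ is surjective and $B_\pp$ is positive definite on $\ker\partial_\pp$.
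\end{cor}
\begin{proof}
The completions of $\cM_0$ and $\cM_1$ are direct summands of finitely many copies of $L^2(G)$, and $\alpha$ and $\beta^*\beta$ are matrices of convolution operators. The functions defining $\alpha$ have compact support. Those defining $\beta^*\beta$ are the matrix coefficients $(\omega(g)\one_\gamma,\one_\delta)$. By the bounds above, their restrictions to the $j$-th double coset have convolution norm $O((j+1)\pp^{j(1-m/2)})$. So all entries lie in the reduced $C^*$-algebra of $G$. A tempered representation is a representation of this algebra; see~\cite{CHH}. Hence the inequalities~\eqref{eq:gap} remain true in $\pi$, where they read
\[
\partial_\pp\partial_\pp^*\ge\varepsilon,\qquad\|\partial_\pp f\|^2+B_\pp(f,f)\ge\varepsilon\|f\|^2.\qedhere
\]
\end{proof}

\subsection{A formula for the representation $R$}
Suppose that $L$ does not split off $U$. Write $L=L_0\oplus L_1(\pp)$, with $L_0$ unimodular of rank $a$ and $L_1$ integral. Then $L_1'/L_1=\pp D$. By Lemma~\ref{lem:missing}, $Q$ takes only unit values on $L\cap L'_{\rm pr}$, so $L_0/\pp L_0$ is anisotropic and $a\le2$. We identify $K'$ with $K$ by conjugation with $\sm\pp001$. This turns the Weil representation of $Q$ into that of $Q/\pp$.

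\begin{prop}\label{prop:R}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Suppose that $L_1$ is even, as is automatic for odd $\pp$. Then $R\cong R_0\otimes\cS_{L_1}$. For $a=0,1,2$ respectively, $R_0$ is the Steinberg representation, an even Weil representation of dimension $(\pp+1)/2$, or the trivial representation of $\SL_2(\FF_\pp)$. The eigenvalues of $\nn(1/\pp)$ on $R_0$ are the $\psi(n/\pp)$ with $n\in\FF_\pp$ not the norm of a non-zero vector of $L_0/\pp L_0$.
\item Suppose that $\pp=2$ and $L_1$ is odd. Then $R\cong\Ind_{K_\theta}^{K'}(\sgn\otimes\,\cS_{L_1})$, where $K_\theta\subset K'$ is the theta subgroup of index $3$ and $\sgn$ is the sign character of $\SL_2(\FF_2)$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $I=K\cap K'$. (i) Let $R_0$ be the space $R$ of the lattice $L_0$. Formula~\eqref{eq:R} holds in any rank, so $R_0$ has the stated eigenvalues. It is a subrepresentation of dimension $\pp$, $(\pp+1)/2$ or $1$ of the finite principal series $\Ind_I^{K'}\cS_{L_0}$, and this identifies it. The subspace $\cS_{L_1}\subset\cS_{L_1(\pp)}$ is stable under $K'$. Hence $\Ind_I^{K'}\cS_L$ contains $(\Ind_I^{K'}\cS_{L_0})\otimes\cS_{L_1}$, and $R$ contains $R_0\otimes\cS_{L_1}$. By Lemma~\ref{lem:missing}(iii) all missing pairs have $\gamma\in\pp D$, and each such $\gamma$ occurs in $\dim R_0$ of them. So the dimensions agree.

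(ii) Here $a=0$, for otherwise $L\cap L'_{\rm pr}$ would contain a vector of even norm. The space $\cS_{L_1}$ is stable under $K_\theta$. It consists of the elements of $\cS_L$ whose Fourier transform is invariant under translation by $y/2$, for all $y\in L$. After applying $\sm1021\in I$, the Fourier transform changes instead by the non-trivial character $(-1)^{Q(y)}$. Thus $\cS_L$ contains $\Ind_{I\cap K_\theta}^I\cS_{L_1}$, and $\Ind_I^{K'}\cS_L$ contains
\[
\Ind_{I\cap K_\theta}^{K'}\cS_{L_1}=\Ind_{K_\theta}^{K'}\cS_{L_1}\oplus\Ind_{K_\theta}^{K'}(\sgn\otimes\,\cS_{L_1}).
\]
The map $\beta$ kills the second summand, which has dimension $3|2D|$. There are two missing pairs for each $\gamma\in2D$. By Lemma~\ref{lem:missing}(iii) all others have $\gamma$ in a single coset of $2D$, with at most one pair for each $\gamma$. Hence $\dim R\le3|2D|$.
\end{proof}

\subsection{The complex of cusp forms}\label{sec:complex}
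We return to the global notation, and write $R_\pp$ and $K'_\pp$ for the objects above. For square-free $d$, let $K^{(d)}\subset G_f$ be obtained from $K$ by replacing $K_\pp$ with $K'_\pp$ for all $\pp\mid d$. It acts on
\[
R^{(d)}=\bigotimes_{\pp\mid d}R_\pp\otimes\bigotimes_{\pp\nmid d}\cS_{L_\pp}.
\]
Conjugation $g\mapsto\sm d001^{-1}g\sm d001$ maps $\Mp_2(\ZZ)$ onto a dense subgroup of~$K^{(d)}$.

\begin{defi}
The representation $\rho_{L,d}$ is the pull-back to $\Mp_2(\ZZ)$ of the dual of $R^{(d)}$.
\end{defi}

By Proposition~\ref{prop:res} it has a basis $\ee_{\gamma,n}$ indexed by the pairs missing modulo $d$. The translation $T$ and the standard generator $Z$ of the center act by
\begin{equation}\label{eq:TZ}
T\ee_{\gamma,n}=e(n/d)\,\ee_{\gamma,n},\qquad Z\ee_{\gamma,n}=i^{q-p}\,\ee_{-\gamma,n}.
\end{equation}
The second formula is inherited from $\rho_L$, because $Z$ is central in $G_f$. Proposition~\ref{prop:R} describes $\rho_{L,d}$ completely, and in particular gives~\eqref{eq:explicit}.

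The substitution $\tau\mapsto\tau/d$ identifies $\Hom_{K^{(d)}}(R^{(d)},\cC)$ with $S^\kappa(\rho_{L,d})$. Therefore
\begin{equation}\label{eq:dec}
S^\kappa(\rho_{L,d})=\bigoplus_\pi\Big(\bigotimes_{\pp\mid d}\Hom_{K'_\pp}(R_\pp,\pi_\pp)\otimes\bigotimes_{\pp\nmid d}\Hom_{K_\pp}(\cS_{L_\pp},\pi_\pp)\Big).
\end{equation}
For each $\pi$ we form the tensor product of the two-term complexes given by the adjoints $\partial_\pp^*$, and we sum over $\pi$. Since $R_\pp=0$ for $\pp\nmid d_L$, this defines the sequence of Theorem~\ref{thm:main} up to the term~$S^\kappa_L$.

\section{The kernel of the Kudla--Millson lift}

This section contains the proof of Theorem~\ref{thm:main}. We assume~\eqref{H}. Let $S$ be a finite set of primes containing the divisors of $2|D|$. A subscript $S$ denotes a product over $S$. We regard $\xi_f$ as an element of $\cC\otimes\overline{\cS(V_S)}$, and define on this space
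\[
B_S(F\otimes\overline\varphi,F'\otimes\overline{\varphi'})=\int_{G_S}(gF,F')\,\overline{(\omega(g)\varphi,\varphi')}\,dg.
\]

\begin{prop}\label{prop:global}
If $\Lambda_\ell(f)=0$, then $B_S(\xi_f,\xi_f)=0$ for all sufficiently large $S$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:global}]
As $\kappa\ge2$, Corollary~\ref{cor:local} applies to every $\pi_\pp$. So the maps $\partial_\pp^*$ are injective. By the K\"unneth formula our complex is exact to the left of $S^\kappa_L$. Its image in $S^\kappa_L$ is the orthogonal complement of
\[
\cT=\bigcap_\pp\ker\partial_\pp=\bigoplus_\pi\bigotimes_\pp\ker\big(\partial_\pp\,|\,\Hom_{K_\pp}(\cS_{L_\pp},\pi_\pp)\big).
\]
Fix $P$ and $h$, and let $\vartheta(\varphi)$ be the Petersson projection to $\cC$ of the theta function of $\omega(h)(\varphi_P\otimes\varphi)$. Then $\vartheta\colon\cS\to\cC$ is $G_f$-equivariant, and $\cI_P(\xi_f)(h)=(f,\vartheta|_{\cS_L})$. At each prime the extension of $\vartheta|_{\cS_L}$ to $\cM_0$ factors through $\beta$, so $\vartheta|_{\cS_L}\in\cT$. Hence $\Lambda_\ell$ vanishes on $\cT^\perp$.

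With respect to~\eqref{eq:dec}, the form $B_S$ is the orthogonal sum over $\pi$ of the tensor products of the $B_\pp$, for $\pp\in S$. It is positive definite on $\cT$ by Corollary~\ref{cor:local}. So $\Lambda_\ell$ is injective on $\cT$ by Proposition~\ref{prop:global}, and $\ker\Lambda_\ell=\cT^\perp$. By Theorem~\ref{thm:coh} this is also the kernel of $[\Lambda_\ell]$. Exactness and~\eqref{eq:rank} follow. The last assertion holds because each $S^\kappa(\rho_{L,\pp})$ injects into~$S^\kappa_L$.
\end{proof}

For the rest of the section we suppose that $\Lambda_\ell(f)=0$, and write $\xi=\xi_f=\sum_\pi\xi_\pi$.

\subsection{The other connected components}
The space $X$ accounts for only one component of an adelic quotient. We first show that the lift vanishes on all of them.

\begin{lemma}\label{lem:comp}
Every $\cI_P(\xi)$ vanishes on $\SO(V)(\Ab)$.
\end{lemma}
\begin{proof}
Let $H=\SO(V)$, and let $K_L\subset H(\Ab_f)$ be the subgroup that preserves $L\otimes\widehat\ZZ$ and acts trivially on $D$. Let $\sn$ be the spinor norm. By Lemma~\ref{lem:basic}, $\cI_P(\xi)$ vanishes on $H(\QQ)H(\RR)K_L$. We have $\sn H(\QQ)=\QQ^\times/\QQ^{\times2}$, and strong approximation holds for the spin group; see~\cite[101:8, 104:4]{OM}. So this set is the common kernel of the characters $\chi\circ\sn$, where $\chi$ runs through the finite group of \emph{even} quadratic characters trivial on $\sn K_L$. Thus
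\begin{equation}\label{eq:twists}
\sum_\chi\sum_\pi(\chi\circ\sn)\cdot\cI_P(\xi_\pi)=0\quad\text{on }H(\Ab).
\end{equation}
In signature $(3,1)$, hypothesis~\eqref{H} gives each $L_\pp$ an even unimodular summand of rank $2$. It represents all units, so $\sn K_L$ contains $\widehat\ZZ^\times$. Then only $\chi=1$ occurs, and we are done.

In the other signatures we separate the terms of~\eqref{eq:twists} by Hecke operators. By the Eichler commutation relation~\cite{Ra82}, for almost all $\pp$ the function $\cI_P(\xi_\pi)$ is an eigenfunction of the $\pp$-neighbor operator, with eigenvalue $\pp^{m/2-1}\lambda_\pp(\pi)$, where
\[
\lambda_\pp(\pi)=t_\pp(\pi)+\sum_{i=0}^{m-4}\pp^{(m-4)/2-i}.
\]
Here $t_\pp(\pi)$ is, up to sign, the trace of the standard Satake parameter of $\pi_\pp$, so $t_\pp(\pi)\in[-3,3]$. For even $m$ it is the $\pp$-th coefficient of $L(s,\Ad\pi\otimes\chi_V)$. Multiplication by $\chi\circ\sn$ multiplies the eigenvalue by $\chi(\pp)$. It suffices to exclude that
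\begin{equation}\label{eq:coinc}
\chi(\pp)\lambda_\pp(\pi)=\lambda_\pp(\pi')\quad\text{for almost all $\pp$, with }\chi\ne1.
\end{equation}

If $m\ge5$, this is clear, as $\lambda_\pp(\pi)$ and $\lambda_\pp(\pi')$ are positive for large $\pp$. Let $m=4$. For a quadratic character $\chi'$, the partial $L$-function of $\Ad\pi\otimes\chi'$ has no zero at $s=1$, and it has a pole there only if $\pi$ has complex multiplication by $\chi'$; see~\cite{GJ,Sh}. In weight at least $2$, this forces $\chi'$ to be odd. Now $\zeta(s)L(s,\Ad\pi'\otimes\chi_V)$ has a pole at $1$. If~\eqref{eq:coinc} holds, then so does $L(s,\chi)L(s,\Ad\pi\otimes\chi\chi_V)$. Hence $\pi$, and by symmetry $\pi'$, has complex multiplication by $\chi\chi_V$. In signature $(2,2)$ this character is even, a contradiction.
\end{proof}

\subsection{The isotropic case}
\begin{proof}[Proof of Proposition~\ref{prop:global} for isotropic $V$]
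We use the notation of Section~\ref{sec:Fourier}. Let $S$ be so large that $L_\pp=\ZZ_\pp u\oplus M_\pp\oplus\ZZ_\pp u'$, with $M_\pp\subset V_{1,\pp}$ unimodular, for all $\pp\notin S$. Let $\Theta$ be the space of $G_S$-coinvariants of $\cC\otimes\overline{\cS(V_S)}$. The form $B_S$ factors through $\Theta$. The abelian group $\cU_S$ acts smoothly on $\Theta$, and we denote by $\Theta_y$ the coinvariants for its character indexed by $y\in V_{1,S}$.

\emph{Step 1: the image of $\xi$ in $\Theta_y$.} Suppose that $y_\pp\ne0$ for all $\pp\in S$. In the mixed model, the kernel of $\varphi\mapsto\varphi_1$ on $\cS(V_\pp)$ is compactly induced from the $N$-module $\cS(V_{1,\pp})$, and $\cU_\pp$ acts trivially on the quotient. Hence $J_y$ identifies the $y$-coinvariants of $\cS(V_S)$ with the representation compactly induced from the character $\psi(bQ(y))$ of $N_S$. (In both inductions the kernel of the metaplectic cover acts as in $\omega$.) So $\Theta_y$ is the space of coinvariants of $\cC$ for this character of $N_S$. The image of $\xi$ is represented by the cusp form
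\[
F_y=\sum_\gamma\int_{N_S\backslash G_S}\overline{J_y\one_\gamma(g)}\;gf_\gamma\,dg,
\]
where we integrate over $g=\mm(a)k$ with $a\in\prod_S\pp^\ZZ$ and $k\in K_S$. By~\eqref{eq:J} the integral is a finite sum, and $F_y$ is constant on a compact open neighborhood $Y$ of $y$ whose elements have non-zero components. The set $Q(Y)$ is compact and open in $\QQ_S$. Therefore
\[
F=\sum_{n\in Q(Y)}c(F_y,n)e(n\tau)
\]
is a finite combination of $N_S$-translates of $F_y$, with the same class in $\Theta_y$. It is a cusp form whose level is divisible only by primes in $S$. We will show that $F=0$.

\emph{Step 2: we have $c(F,n)=0$ if $M_\pp$ represents $n$ primitively for all $\pp\notin S$.} We may assume that $n>0$ and $n\in Q(Y)$. As $p\ge2$, the space $V_1$ represents $n$ at all places, so $n=Q(y_0)$ for some $y_0\in V_1$. By Witt's theorem there is $h\in\SO(V_1)(\Ab_f)$ such that $y'=h^{-1}y_0$ lies in $Y$ at $S$ and is primitive in $M_\pp$ for $\pp\notin S$. For such $\pp$, formula~\eqref{eq:J} shows that $J_{y'_\pp}\one_{L_\pp}$ is supported on $N_\pp K_\pp$. Thus $A_{y'}(\xi)$ is a non-zero multiple of $c(F,n)$. But $A_{y'}(\xi)=A_{y_0}(h\xi)$, and this is zero by Lemmas~\ref{lem:comp} and~\ref{lem:Fourier}.

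\emph{Step 3: we have $F=0$.} If $m\ge5$, then $M_\pp$ represents all of $\ZZ_\pp$ primitively, and Step~2 suffices. Let $m=4$. Write $n=sn'$, with $s$ a positive $S$-unit and $n'$ a positive integer prime to $S$. If $n\in Q(Y)$, then $\chi_V(n')=1$ by Hilbert reciprocity. By Step~2, $c(F,sn')=0$ whenever all prime factors of $n'$ are \emph{split}, that is, satisfy $\chi_V(\pp)=1$.

Fix $s$. By newform theory we can write
\[
c(F,sn')=\sum_kc_k\,a_k(n')\qquad\text{for }\chi_V(n')=1,
\]
where the $a_k$ are the coefficients of finitely many newforms, no two of which are equal or are twists of each other by $\chi_V$. Any two of the $a_k$ differ at infinitely many split primes. Indeed, otherwise their irreducible Galois representations would become isomorphic after tensoring with $1\oplus\chi_V$, by Chebotarev's theorem. Given $j$, choose distinct split primes $\pp_i\notin S$, for $i\neq j$, with $a_i(\pp_i)\ne a_j(\pp_i)$. By multiplicativity and Step~2,
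\[
\sum_kc_k\prod_{i\ne j}\big(a_k(\pp_i)-a_i(\pp_i)\big)=0.
\]
Only the term $k=j$ survives, so $c_j=0$. Hence $F=0$.

\emph{Step 4: conclusion.} Exhaust $\cU_\pp$ by an increasing sequence of compact open subgroups, and let $E_{\pp,k}$ be the average over the $k$-th one. Put $E_k=\prod_{\pp\in S}(1-E_{\pp,k})$. The image of $E_k\xi$ in every $\Theta_y$ is zero. This is obvious if some $y_\pp$ vanishes, and otherwise we have just proved it. By Fourier inversion on $\cU_S$ we get $E_k\xi=0$ in $\Theta$, so that $B_S(E_k\xi,\xi)=0$.

Almost all $\cU_\pp$-orbits in $V_\pp$ have infinite invariant measure. Hence $L^2(V_\pp)$ has no invariant vectors, and $E_{\pp,k}\to0$ strongly. These averages commute with $G_\pp$ and do not increase supremum norms. So~\eqref{eq:decay} bounds the matrix coefficients $(\omega(g)E_k\one_\gamma,\one_\delta)$ uniformly in $k$. Dominated convergence gives $B_S(\xi,\xi)=0$.
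\end{proof}

\subsection{The anisotropic case}
\begin{proof}[Proof of Proposition~\ref{prop:global} for anisotropic $V$]
Here $m=4$ by Meyer's theorem. For fixed $F$ and $F'$, the inner product of $\cI_P(F\otimes\overline\varphi)$ and $\cI_P(F'\otimes\overline{\varphi'})$ over $\SO(V)(\QQ)\backslash\SO(V)(\Ab)$ is an $\SO(V)(\Ab_f)$-invariant distribution on $V(\Ab_f)^2$. The determinant of $\Or(V_\pp)$ is not a quotient of $\cS(V_\pp^j)$ for $j<m$ by~\cite[Appendix]{Ra84}. So this distribution is $\Or(V)(\Ab_f)$-invariant. By Lemma~\ref{lem:comp}, $\cI_P(\xi)$ then vanishes on all of $\Or(V)(\Ab)$.

We use the Rallis inner product formula for anisotropic spaces; see~\cite{KR} and~\cite[Section~11]{GQT}. It shows that the $\cI_P(\xi_\pi)$ are mutually orthogonal, and that $\|\cI_P(\xi_\pi)\|^2$ is a non-zero constant times the value at $s=1$ of the function
\[
L^S(s,\Ad\pi\otimes\chi_V)\,Z_\infty(s)\,Z_S(s),
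\]
which is holomorphic there. The local doubling integrals $Z_\infty$ and $Z_S$ converge near $s=1$, where their values are the integrals of matrix coefficients. In particular $Z_S(1)=B_S(\xi_\pi,\xi_\pi)$.

Take $P=\operatorname{Re}(x_1+ix_2)^{q+\ell}$. This polynomial is harmonic, so $\varphi_P$ is the tensor product of a lowest weight vector of weight $p/2+q+\ell$ and a highest weight vector of weight $-q/2$. An extreme unit vector of weight $\pm w$ has matrix coefficient $(\cosh t)^{-w}$ at $\mm(e^t)$. Thus $Z_\infty(1)$ is a positive multiple of $\int_0^\infty(\cosh t)^{-2\kappa-q}\sinh(2t)\,dt$. Since the $L$-function has no zero at $s=1$, we conclude that $B_S(\xi_\pi,\xi_\pi)=0$ for all~$\pi$.
\end{proof}

\section{The injectivity of the Kudla--Millson lift}

In this section we deduce Theorem~\ref{thm:inj}, and then discuss the signatures excluded by~\eqref{H}.

\subsection{The criterion in large weight}
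\begin{proof}[Proof of Theorem~\ref{thm:inj}]
We first note that (a) is equivalent to $d_L=1$. Indeed, if $d_L=1$, then $V$ is isotropic, and by Witt cancellation the genus of $L$ contains a lattice $M\oplus U$. All units are local spinor norms, so this genus has one class by Eichler's theorem~\cite[102:9, 104:5]{OM}. By Theorem~\ref{thm:main}, (a) implies injectivity.

Let $\pp\mid d_L$. By~\eqref{eq:TZ}, forms of weight $\kappa$ for $\rho_{L,\pp}$ take values in the subrepresentation $\rho$ on which $\ee_{\gamma,n}\mapsto\ee_{-\gamma,n}$ acts by $(-1)^{q+\ell}$. Let $\nu=\dim\rho$. By Lemma~\ref{lem:missing}(ii), every $\gamma\in\pp D$ occurs in a missing pair. Together with Lemma~\ref{lem:missing}(iv), this shows that $\nu=0$ if and only if $q+\ell$ is odd and $2\pp D=0$. Hence (b) implies injectivity.

For $\kappa>2$, the Riemann--Roch formula~\cite[Section~7]{Bo} reads
\[
\dim S^\kappa(\rho)=\nu+\frac{\nu\kappa}{12}-\mathrm a\big(e^{\pi i\kappa/2}\rho(S)\big)-\mathrm a\big((e^{\pi i\kappa/3}\rho(ST))^{-1}\big)-\mathrm a(\rho(T))-\dim\rho^T.
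\]
Here $S$ and $T$ are the standard generators of $\Mp_2(\ZZ)$, and $\mathrm a=\sum_jb_j$ for a matrix with eigenvalues $e(b_j)$, where $0\le b_j<1$. The first two matrices have order dividing $2$ and $3$, so they contribute at most $\nu/2$ and $2\nu/3$. The last two terms together contribute at most $\nu$. Therefore
\[
\dim S^\kappa(\rho_{L,\pp})\ge\nu(\kappa-14)/12.
\]
If $\kappa>14$ and $\Lambda_\ell$ is injective, then $\nu=0$ for every $\pp\mid d_L$. So (a) or (b) holds.

Finally, let $L=D_4\oplus II_{20,4}(2)$, of signature $(24,4)$, and let $\ell=0$. Then $\kappa=14$. Since $D_4\otimes\ZZ_2\cong(A_2\oplus A_2(2))\otimes\ZZ_2$, we have $d_L=2$, and $\rho_{L,2}$ is the trivial representation by Proposition~\ref{prop:R}(i). There are no non-zero cusp forms of weight $14$ for $\SL_2(\ZZ)$. Thus $\Lambda_0$ is injective, although neither (a) nor (b) holds.
\end{proof}

\begin{cor}
If $L=M\oplus U$ has rank at least $4$ and $p\ge2$, then $[\Lambda_\ell]$ is injective for every $\ell\ge0$.
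\end{cor}

This contains the injectivity theorems of~\cite{MZ} and~\cite{Me}, whose hypotheses all imply such a splitting.

\begin{ex}
Let $L=II_{p,q}(\pp)$ with $p\ge2$. Then $d_L=\pp$ and $\rho_{L,\pp}$ is the Steinberg representation. Hence
\[
\dim\ker\Lambda_\ell=\dim S_\kappa(\Gamma_0(\pp))-\dim S_\kappa(\SL_2(\ZZ)).
\]
\end{ex}

\subsection{The remaining signatures}
In signature $(3,1)$ the assumption on $D$ was used only in Lemma~\ref{lem:comp}. There we saw that~\eqref{eq:coinc} forces both $\pi$ and $\pi'$ to have complex multiplication. So, for every lattice of this signature, the sequence of Theorem~\ref{thm:main} is exact once such $\pi$ are omitted from~\eqref{eq:dec}. They do have to be omitted in general.

\begin{ex}\label{ex:CM}
Let $V_1$ be the field $E=\QQ(\sqrt{-2})$ with its norm form, let $V=V_1\oplus(U\otimes\QQ)$, and let $\ell=0$. Let $F$ and $F'$ be the newforms of weight $2$ attached to the curves $w^2=x^3-x$ and $w^2=x^3+2x$. Their levels are powers of $2$, and $c(F,5)=-2$, $c(F',5)=4$. So they generate representations of $G_f$ with no common constituent. As $5$ is inert in $E$, they are also orthogonal to the theta series of $V_1$, and their lifts have no constant term.

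Let $Y\subset E_2^\times$ be a small compact open neighborhood of $1$, and let $K_0\subset K_2$ be a small open subgroup. Take $\varphi=\bigotimes\varphi_\pp$, where $\varphi_\pp$ is the characteristic function of $(\mathcal O_E\oplus U)\otimes\ZZ_\pp$ for odd $\pp$. Using the mixed model, choose $\varphi_2$ such that $J_y\varphi_2$ equals $\one_Y(y)$ on $K_0$ and vanishes outside $N_2K_0$. By~\eqref{eq:J}, the coefficient $A_y(F\otimes\overline\varphi)$ vanishes unless $y\in\mathcal O_E\cap Y$, and then it is a fixed positive multiple of
\[
\sum_{t\ge1,\ t\mid y}\chi_V(t)\,t\,c\big(F,Q(y)/t^2\big).
\]
This is the coefficient of the ideal $(y)$ in the $L$-series of the first curve over $E$. The same holds for $F'$ and the second curve. Over $E$ the two curves are quadratic twists of each other by $\sqrt{-2}$, and the corresponding character is trivial on $(y)$ for $y\in Y$. By Lemma~\ref{lem:Fourier},
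\[
\Lambda_0(F\otimes\overline\varphi)=\Lambda_0(F'\otimes\overline\varphi)\ne0.
\]
Choose $L\subset V$ with $\varphi\in\cS_L$. Averaging the two tensors over $K$ gives $f,f'\in S^2_L$ that lie in different summands of~\eqref{eq:dec} and have the same non-zero lift. If the sequence of Theorem~\ref{thm:main} were exact, $\ker\Lambda_0$ would be compatible with~\eqref{eq:dec}, and $f-f'\in\ker\Lambda_0$ would force $\Lambda_0(f)=0$. So it is not exact for this lattice.
\end{ex}

\begin{rem}
In signature $(2,1)$ the lift is a Shimura lift. By Waldspurger's theorem~\cite{Wa} it annihilates the eigenforms whose central $L$-value vanishes, an obstruction that missing pairs do not detect.
\end{rem}

\begin{rem}
Let $p=1$. By Lemmas~\ref{lem:basic}(ii) and~\ref{lem:Fourier}, the lift is zero unless $q=1$, $\ell=0$ and $V$ is anisotropic. This last case should be excluded from~\cite[Theorem~1.1(iii)]{MZ}. In it $X$ is a circle, and the integral of the theta function over $X$ is a non-zero multiple of Hecke's indefinite theta series $f$ of weight $1$. Then $\int_X\Lambda_0(f)$ is a non-zero multiple of $(f,f)$. For $Q(x,y)=3y^2-x^2$, one component of $f$ is $\eta(\tau)^2$ by~\cite{He}, so $\Lambda_0\ne0$.
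\end{rem}

\end{document}
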